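\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title[Stochastic Gauss-Bonnet-Chern via Fubini]{The stochastic Gauss-Bonnet-Chern formula via Fubini's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Nicolaescu's theorem that the expected zero current of a nondegenerate Gaussian section of an oriented vector bundle is the Euler form of the induced connection. Near any point there is a frame in which the zero locus becomes a level set of a random map, taken at an independent Gaussian level. In this frame transversality follows from Sard's theorem, the expected current from Fubini's theorem, and the Pfaffian from Wick's formula. No Kac-Rice formula is used.
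\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Notation and conventions}
Let $M$ be a compact oriented smooth manifold of dimension $m$, and let $E\to M$ be a smooth oriented real vector bundle of rank $r=2h\le m$. The space $C^\infty(E)$ carries its Fr\'echet topology. Greek indices run from $1$ to $r$, and $\eps(\si)$ is the sign of a permutation $\si\in S_r$. The standard Gaussian density on $\bR^r$ is
\[
\gamma(y)=(2\pi)^{-r/2}e^{-|y|^2/2}.
\]
For a smooth map $f=(f_1,\dotsc,f_r)$ into $\bR^r$ we write
\[
Df:=df_1\wedge\cdots\wedge df_r.
\]
A regular level set of $f$ is oriented so that its orientation followed by $Df$ is the ambient orientation. The zero locus $Z_w$ of a section $w$ transversal to the zero section is oriented by the same rule, applied to the components of $w$ in positively oriented local frames. It defines the current $\lan\eta,[Z_w]\ran=\int_{Z_w}\eta$, $\eta\in\Omega^{m-r}(M)$.

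In a local frame a connection has the form $\nabla=d+\Gamma$, and its curvature is $F=d\Gamma+\Gamma\wedge\Gamma$. The \emph{Euler form} of a metric connection is
\begin{equation}\label{euler}
\be(E,\nabla)=\frac{1}{(2\pi)^h\,2^h h!}\sum_{\si\in S_r}\eps(\si)\,F_{\si_1\si_2}\wedge\cdots\wedge F_{\si_{r-1}\si_r},
\end{equation}
where, at each point, $(F_{\alpha\beta})$ is the matrix of $F$ in a positively oriented orthonormal basis of the fiber.

\subsection{Gaussian sections and their connections}

\begin{definition}\label{def: gauss}
A \emph{Gaussian section} of $E$ is a random element $u$ of $C^\infty(E)$ whose values $u(x)$, $x\in M$, are centered and jointly Gaussian. It is \emph{nondegenerate} if each $u(x)$ has positive definite covariance.
\end{definition}

This covers the Gaussian ensembles of smooth sections of \cite{Nic}, which are described there as measures on generalized sections; see Remark \ref{rem: gen}. Expectations of polynomials in $u$ and its derivatives are smooth and can be differentiated under the expectation sign (Lemma \ref{lem: reg}). We use this without further comment.

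A nondegenerate Gaussian section determines a metric on $E$, the one for which each $u(x)$ is a standard Gaussian vector. It also determines a connection, by the condition
\begin{equation}\label{conn}
\bE\bigl[\,\nabla u(x)\otimes u(x)\,\bigr]=0,\qquad\forall x\in M.
\end{equation}
Indeed, the metric identifies $\bE[u\otimes u]$ with the identity of $E$. So if $\nabla'$ is any connection, then $\nabla'+A$ satisfies \eqref{conn} exactly when $A=-\bE[\nabla'u\otimes u]$. In an orthonormal frame, \eqref{conn} reads
\[
\Gamma_{\alpha\beta}=-\bE[\,u_\beta\,du_\alpha\,].
\]
This matrix is skew-symmetric because $\bE[u_\alpha u_\beta]=\delta_{\alpha\beta}$, so $\nabla$ is a metric connection. The last display is the formula for the correlator connection in \cite[\S2]{Nic}. It is also known as the Le Jan-Watanabe connection \cite{ELL}.

\subsection{Statement of the main result}
We prove the following theorem of Nicolaescu \cite{Nic}.

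\begin{theorem}[Stochastic Gauss-Bonnet-Chern]\label{th: main}
Let $u$ be a nondegenerate Gaussian section of $E$, and equip $E$ with the metric and the connection $\nabla$ determined by $u$. Then $u$ is almost surely transversal to the zero section. For every $\eta\in\Omega^{m-r}(M)$, closed or not, the random variable $\lan\eta,[Z_u]\ran$ is integrable and
\begin{equation}\label{sgb}
\bE\bigl[\,\lan\eta,[Z_u]\ran\,\bigr]=\int_M\eta\wedge\be(E,\nabla).
\end{equation}
\end{theorem}

Here is the idea. Regressing $u$ on its value at a point $p$ produces a frame near $p$ in which
\[
u=\xi+f,\qquad f(p)=0,
\]
where $\xi$ is a standard Gaussian vector of $\bR^r$, constant in $x$ and independent of the random map $f$. Thus $Z_u$ is locally the level set $f^{-1}(-\xi)$. Averaging over the level gives the form $\gamma(f)Df$. At $p$ its expectation is $(2\pi)^{-h}\,\bE[df_1\wedge\cdots\wedge df_r]$. By Wick's formula this is the Euler form, because $\bE[df_\alpha\wedge df_\beta]$ is the curvature at $p$.

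\subsection{Related work}
Nicolaescu and Savale \cite{NS} proved \eqref{sgb} for finite dimensional ensembles, using a double fibration and invariant theory. They also pointed out that one could try to average a transgression formula $[Z_u]-\be(E,\nabla)=dT$, as in \cite{HL,MQ}. That formula already contains the classical Gauss-Bonnet-Chern theorem. We use neither of them.

The proof of the general case in \cite{Nic} rests on a transversality result and on the weighted Kac-Rice formula, both from \cite{AW}. It extends that formula to a discontinuous weight, rewrites $\eta|_{Z_u}$ in terms of Riemannian volume, and ends with a computation with double forms from \cite{AT}. The closest later work is that of Mathis and Stecconi \cite{MS}; see also \cite{Ste}. For a large class of random maps $X$ they show that the expected zero current is the form $\bE[DX\mid X=0]\,\rho_X(0)$, where $\rho_X$ is the density of $X(x)$. This shortens the route to \eqref{sgb}, but their formula is itself deduced from a Kac-Rice formula at a prescribed level.

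The prescribed level is the difficult point. As Armentano, Aza\"{\i}s and Le\'on explain in \cite{AAL}, the Kac-Rice formula for \emph{almost every} level is immediate from the coarea formula. Their proof for a given level needs a Bulinskaya lemma, a truncation and continuity argument and, when $m>r$, Crofton's formula. In our argument the level has a density, so almost every level is enough and all these steps disappear.

The ingredients are not new. Gaussian regression is standard \cite{AW}, and splitting off a Gaussian variable in order to randomize a level is an old device for scalar processes; compare \cite{Yl}. Step 1 of our proof is a simple instance of the method by which Lerario and Stecconi \cite{LS} prove probabilistic transversality. Fields of the form $Y-\lambda$, with $\lambda$ an independent random constant, appear as examples in \cite{MS}. The probabilistic expression for the curvature is in \cite[\S2]{Nic}, and Lemma \ref{lem: wick} is a form of \cite[Lemma 12.3.1]{AT}; both are reproved below. Our contribution is the use of one frame that turns $u$ into such a field and also computes the curvature, so that only a computation at the center of the frame is needed.

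\section{The differential geometry of the regression frame}

Fix $p\in M$ and a positively oriented orthonormal basis $e_1,\dotsc,e_r$ of $E_p$. Write $u(p)=\sum_\alpha\xi_\alpha e_\alpha$, so that $\xi=(\xi_1,\dotsc,\xi_r)$ has density $\gamma$. Define deterministic smooth sections $s_\alpha$ and a random section $v$ by
\[
s_\alpha(x):=\bE[\,\xi_\alpha u(x)\,],\qquad v:=u-\sum_\alpha\xi_\alpha s_\alpha .
\]
Since $s_\alpha(p)=e_\alpha$, the $s_\alpha$ form a positively oriented frame over an open neighborhood $\cO_p$ of $p$. We call it the \emph{regression frame} at $p$. Let $f:\cO_p\to\bR^r$ be the vector of components of $v$ in this frame. Then
\begin{equation}\label{split}
u=\sum_\alpha(\xi_\alpha+f_\alpha)\,s_\alpha\quad\text{on }\cO_p,\qquad f(p)=0.
\end{equation}

\begin{lemma}\label{lem: frame}
\textup{(a)} The vector $\xi$ is independent of $v$, and hence of $f$.

\textup{(b)} In the regression frame the connection matrix vanishes at $p$, and
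\begin{equation}\label{curv}
F_{\alpha\beta}(p)=\bE[\,df_\alpha\wedge df_\beta\,](p).
\end{equation}
\end{lemma}

\begin{proof}
(a) The vector $\xi$ and the values of $v$ are jointly Gaussian, and $\bE[\xi_\alpha v(x)]=s_\alpha(x)-s_\alpha(x)=0$. So $\xi$ is independent of the family of these values, which generates the $\si$-algebra of $v$ (Lemma \ref{lem: meas}).

(b) Regard $\xi$ and $f$ as columns and put $G=\bE[(\xi+f)(\xi+f)^\top]$. Condition \eqref{conn} says that $\bE\bigl[(df+\Gamma(\xi+f))(\xi+f)^\top\bigr]=0$. Since $\bE[df\,\xi^\top]=0$ by (a), this becomes
\[
(\Gamma G)_{\alpha\beta}=-\bE[\,f_\beta\,df_\alpha\,].
\]
At $p$ we have $f=0$ and $G=I$, so $\Gamma(p)=0$. Applying $d$ to the last display and evaluating at $p$ now gives
\[
F_{\alpha\beta}(p)=d\Gamma_{\alpha\beta}(p)=-\bE[\,df_\beta\wedge df_\alpha\,](p).\qedhere
\]
\end{proof}

\section{Fubini implies Gauss-Bonnet-Chern}

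\subsection{Averaging over the level}
Sard's theorem states that the critical values of a smooth map into $\bR^r$ form a Lebesgue null set. It yields the following standard version of Fubini's theorem.

\begin{lemma}\label{lem: fub}
Let $\cO\subset M$ be open, let $f:\cO\to\bR^r$ be smooth, and let $\eta$ be a smooth $(m-r)$-form with compact support in $\cO$. For regular values $y$ of $f$ put $I_f(y)=\int_{f^{-1}(y)}\eta$. Then
\begin{equation}\label{fub}
\int_{\bR^r}|I_f(y)|\,dy\le\int_\cO|\eta\wedge Df|,\qquad
\int_{\bR^r}I_f(y)\gamma(y)\,dy=\int_\cO\eta\wedge\gamma(f)Df.
\end{equation}
\end{lemma}

\begin{proof}
The open set $\{Df\neq0\}$ contains all the regular level sets. It is a countable disjoint union of Borel sets $B_k$, each contained in a chart $(t,y)\in\bR^{m-r}\times\bR^r$ in which $f(t,y)=y$. In such a chart let $a(t,y)$ be the coefficient of $dt=dt_1\wedge\cdots\wedge dt_{m-r}$ in $\eta$. Then $\eta$ restricts to $a\,dt$ on the level sets, and $\eta\wedge Df=a\,dt\wedge dy$. With our orientation rule, Fubini's theorem gives both assertions with $\eta$ replaced by $\mathbf{1}_{B_k}\eta$. Now sum over $k$. The sums converge absolutely because $\int_\cO|\eta\wedge Df|<\infty$.
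\end{proof}

\subsection{Proof of Theorem \ref{th: main}}
For $p\in M$ let $\cO_p$, $\xi$, $v$, $f$ be as in Section 2. The events and functionals of $u$ used below are measurable by Lemma \ref{lem: meas}.

\medskip
\noindent\textbf{Step 1. Transversality.}
By \eqref{split}, $u$ is transversal to the zero section over $\cO_p$ if and only if $-\xi$ is a regular value of $f$. Since $\xi$ has a density and is independent of $f$, Sard's theorem shows that this has probability one. Finitely many sets $\cO_p$ cover $M$, so $u$ is almost surely transversal everywhere. Moreover, as oriented manifolds,
\[
Z_u\cap\cO_p=f^{-1}(-\xi).
\]

\medskip
\noindent\textbf{Step 2. The expected current near $p$.}
Define on $\cO_p$ the $r$-form
\[
\omega_p:=\bE\bigl[\,\gamma(f)\,Df\,\bigr].
\]
By Lemma \ref{lem: reg}, $\gamma(f)$ and the coefficients of $Df$ are continuous functions of $x$ with values in the space $L^2$ of square integrable random variables. Hence $\omega_p$ is continuous and $\bE|Df|$ is locally bounded.

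Let $\eta$ have compact support in $\cO_p$. Then $\lan\eta,[Z_u]\ran=I_f(-\xi)$ almost surely, and $-\xi$ is independent of $f$ and has density $\gamma\le1$. The first part of \eqref{fub} gives
\[
\bE\bigl|\lan\eta,[Z_u]\ran\bigr|\le\int_{\cO_p}\bE|\eta\wedge Df|<\infty.
\]
So we may integrate over $\xi$ first, and the second part of \eqref{fub} gives
\begin{equation}\label{local}
\bE\bigl[\lan\eta,[Z_u]\ran\bigr]=\bE\int_{\bR^r}I_f(y)\gamma(y)\,dy=\bE\int_{\cO_p}\eta\wedge\gamma(f)Df=\int_{\cO_p}\eta\wedge\omega_p.
\end{equation}

\medskip
\noindent\textbf{Step 3. The value at the center.}
Since $f(p)=0$,
\[
\omega_p(p)=(2\pi)^{-h}\,\bE[\,df_1\wedge\cdots\wedge df_r\,](p).
\]
The covectors $df_\alpha(p)$ are centered and jointly Gaussian. By Wick's formula (Lemma \ref{lem: wick}) and \eqref{curv}, the right-hand side is the expression \eqref{euler} in the basis $e_1,\dotsc,e_r$. Thus
\[
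\omega_p(p)=\be(E,\nabla)(p),\qquad\forall p\in M.
\]

\medskip
\noindent\textbf{Step 4. Moving the center.}
Let $q\in\cO_p$. The left-hand side of \eqref{local} does not involve $p$. So the continuous forms $\omega_p$ and $\omega_q$ have the same integral against every $\eta$ compactly supported in $\cO_p\cap\cO_q$, and therefore they agree on this set. In particular,
\[
\omega_p(q)=\omega_q(q)=\be(E,\nabla)(q).
\]
Hence $\omega_p=\be(E,\nabla)$ on all of $\cO_p$, and \eqref{local} is \eqref{sgb} for forms supported in $\cO_p$. A finite partition of unity gives the integrability and \eqref{sgb} for every $\eta$.\qed

\begin{remark}
The same proof treats any rank $r\le m$ and any noncentered section $u_0+u$, with $u_0\in C^\infty(E)$ deterministic. Add to $f$ the components of $u_0$ in the regression frame. Steps 1, 2 and 4 are unchanged. Since $\Gamma(p)=0$, Step 3 now shows that the expected zero current is the form
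\[
\gamma(u_0)\,\bE\bigl[\,(\nabla u_0+\nabla u)_1\wedge\cdots\wedge(\nabla u_0+\nabla u)_r\,\bigr],
\]
with components taken in a positively oriented orthonormal frame. It vanishes if $r$ is odd and $u_0=0$. The factor $e^{-|u_0|^2/2}$ in $\gamma(u_0)$ is absent from the noncentered formula in the last remark of \cite[\S3]{Nic} (arXiv version), but it is needed. For a trivial bundle and a constant standard Gaussian section $u$, Lemma \ref{lem: fub} gives $\gamma(u_0)Du_0$ directly.
\end{remark}

\appendix

\section{Regularity and measurability}

For completeness we prove the routine facts used above.

\begin{lemma}\label{lem: reg}
In local coordinates and a smooth local frame, the components of a Gaussian section and all their partial derivatives are centered and jointly Gaussian. For every $1\le k<\infty$ they are continuous functions of $x$ with values in $L^k$, and their difference quotients converge in $L^k$. Consequently, expectations of polynomials in these variables are smooth, and differentiation commutes with $\bE$.
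\end{lemma}

\begin{proof}
Let $H$ be the closed span in $L^2$ of the components of the values of the section. It consists of centered Gaussian variables. If $X_n\in H$ converge almost surely, then the Gaussian variables $X_n-X_l$ tend to $0$ in probability as $n,l\to\infty$. So their variances, and hence all their moments, tend to $0$. Thus $X_n$ converges in every $L^k$, and the limit lies in $H$. Apply this, by induction on the order of the derivative, to difference quotients and to values along a sequence $x_n\to x$. The last assertion follows from H\"older's inequality.
\end{proof}

\begin{lemma}\label{lem: meas}
The Borel $\si$-algebra of $C^\infty(E)$ is generated by the point evaluations. The sections transversal to the zero section over a given open set form a Borel set. The function $w\mapsto\lan\eta,[Z_w]\ran$, extended by $0$ to nontransversal sections, is Borel.
\end{lemma}

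\begin{proof}
The space $C^\infty(E)$ is separable, and each $C^k$ norm can be computed from countably many point values. This gives the first claim. Transversality over a compact set is an open condition, and an open set is a countable union of compact sets. This gives the second. Finally, if $w$ is transversal and $w_n\to w$, the implicit function theorem shows that for large $n$ the set $Z_{w_n}$ is a graph over $Z_w$ in a tubular neighborhood, and that these graphs converge to $Z_w$ in $C^1$. So $\lan\eta,[Z_w]\ran$ is continuous on the open set of transversal sections.
\end{proof}

\begin{remark}\label{rem: gen}
In \cite{Nic} an ensemble is a centered Gaussian measure on generalized sections whose covariance kernel $C$ is smooth. To see that it satisfies Definition \ref{def: gauss}, choose a positive self-adjoint Laplace type operator $P$ on $E$, with an orthonormal basis of eigensections $\psi_n$ and eigenvalues $\lambda_n$. The coefficients $c_n$ of $u$ in this basis are jointly Gaussian. For each $k$, the sum $\sum_n\lambda_n^{2k}\,\bE[c_n^2]$ is the trace of the operator with smooth kernel $(P^k\otimes P^k)C$, so it is finite. Hence, almost surely, $\sum_nc_n\psi_n$ converges to $u$ in every Sobolev norm, and so in $C^\infty(E)$. The values of $u$ are then limits of Gaussian variables as in Lemma \ref{lem: reg}, and their covariance is $C$.
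\end{remark}

\section{Wick's formula for covectors}

\begin{lemma}\label{lem: wick}
Let $\theta_1,\dotsc,\theta_r$, $r=2h$, be centered, jointly Gaussian covectors on a finite dimensional vector space. Then
\[
\bE[\theta_1\wedge\cdots\wedge\theta_r]=\frac1{2^hh!}\sum_{\si\in S_r}\eps(\si)\,\bE[\theta_{\si_1}\wedge\theta_{\si_2}]\wedge\cdots\wedge\bE[\theta_{\si_{r-1}}\wedge\theta_{\si_r}].
\]
\end{lemma}

\begin{proof}
A centered Gaussian variable $X$ satisfies $\bE[X^r]=\frac{r!}{2^hh!}\bE[X^2]^h$. Take $X=\sum_\alpha t_\alpha X_\alpha$, with the $X_\alpha$ centered and jointly Gaussian, and compare the coefficients of $t_1\cdots t_r$. This gives the scalar formula of Isserlis and Wick,
\[
\bE[X_1\cdots X_r]=\frac1{2^hh!}\sum_{\si\in S_r}\bE[X_{\si_1}X_{\si_2}]\cdots\bE[X_{\si_{r-1}}X_{\si_r}].
\]
Write $\theta_\alpha=\sum_i\theta_{\alpha i}b^i$ in a basis $(b^i)$ of covectors. Apply the scalar formula to $X_\alpha=\theta_{\alpha i_\alpha}$, multiply by
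\[
b^{i_1}\wedge\cdots\wedge b^{i_r}=\eps(\si)\,b^{i_{\si_1}}\wedge\cdots\wedge b^{i_{\si_r}},
\]
and sum over $i_1,\dotsc,i_r$.
\end{proof}

\end{document}
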